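\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\score}{\operatorname{score}}

\title{Sketch and Ascend: Nearly Optimal Approximation Schemes\\ for Metric Linear Arrangement and Hierarchical Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of $(1-\eps)$-approximating Maximum Linear Arrangement and Maximum Hierarchical Clustering on $n$-point metrics. The schemes of Azar and Vainstein read all the distances, and their running time bounds are doubly exponential in $1/\eps$. For both objectives we give a randomized scheme that reads $O(n/\eps^2)$ distances and runs in time $O(n/\eps^2)+2^{O(1/\eps^2)}$. We also give a deterministic scheme with running time $2^{O(1/\eps^2)}n^{O(1)}$.

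We complement these with two lower bounds. Every algorithm must read $\Omega(\min\{n^2,n/\eps^2\})$ distances. Moreover, a running time of $2^{(1/\eps)^{2-\delta}}n^{O(1)}$ would solve 3-SAT on $m$ clauses in time $2^{m^{1-\delta/2+o(1)}}$. The second bound also applies to dense and metric Max-Cut.
\end{abstract}

\section{Introduction}

A basic task in unsupervised learning is to summarize the pairwise distances of a data set by a structure that is easier to inspect. A flat partition records only which points belong together. An ordering on a line, or a hierarchy of nested clusters, says something about every pair. The two objectives below reward such a structure for keeping distant points apart. In both, the input is a metric $G=(V,w)$ on $n$ points.

\begin{definition}
The \textbf{Max Linear Arrangement} (LA) problem asks for a bijection $y:V\to[n]$ maximizing $\sum_{u<v}w_{u,v}|y_u-y_v|$.
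\end{definition}

\begin{definition}
The \textbf{Max Hierarchical Clustering} (HC) problem asks for a rooted binary tree $T$ with leaf set $V$ maximizing $\sum_{u<v}w_{u,v}|T_{u,v}|$. Here $|T_{u,v}|$ counts the leaves below the lowest common ancestor of $u$ and $v$.
\end{definition}

The first objective is due to Hassin and Rubinstein \cite{HR}, and the second to Cohen-Addad et al.\ \cite{CKMM}, following Dasgupta \cite{Das}. For arbitrary weights, ratios of $0.5$ \cite{HR} and $0.74$ \cite{NYA} are known. For metrics, Azar and Vainstein \cite{AV} gave randomized $(1-\eps)$-approximations. Their algorithms spend $O(n^2\log n)$ time (LA) or $O(n^2\log\log n)$ time (HC) peeling off outliers. They then call the graph partitioning algorithm of Goldreich et al.\ \cite{GGR} with at least $1/\eps$ parts, for which their time bound is doubly exponential in $1/\eps$. We know of no later improvement.

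\paragraph{Our Results.}
The following hold for both objectives. We charge unit time for a distance query and for an arithmetic operation.
\begin{itemize}
\item There is a randomized $(1-\eps)$-approximation with $O(n/\eps^2)$ queries and running time
\[O(n/\eps^2)+2^{O(1/\eps^2)},\]
both in expectation. There is also a deterministic one with running time $2^{O(1/\eps^2)}n^{O(1)}$ (Theorems \ref{thm:la} and \ref{thm:hc}).
\item Every $(1-\eps)$-approximation makes $\Omega(\min\{n^2,n/\eps^2\})$ queries (Theorem \ref{thm:query}). The query complexity is therefore determined up to a constant factor.
\item Under the Satisfiability Hypothesis, no $(1-\eps)$-approximation runs in time $2^{O((1/\eps)^{2-\delta})}n^{O(1)}$ for a constant $\delta>0$ (Theorem \ref{thm:time}).
\end{itemize}
The Satisfiability Hypothesis (SH) of Stearns and Hunt \cite{SH} is equivalent to the statement that, for every $\delta>0$, 3-SAT on $m$ clauses has no $2^{O(m^{1-\delta})}$-time algorithm \cite{MIT}. For randomized schemes we use its randomized version. We avoid the Exponential Time Hypothesis (ETH), which recent preprints refute; see \cite{MIT} for an account. Our bounds do not decide whether time $2^{o(1/\eps^2)}n^{O(1)}$ is possible.

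\paragraph{Our Techniques.}
We do not peel. The distances from one random point give a sampling distribution under which the metric behaves like a dense graph. Both objectives then reduce to giving each point one of $k=O(1/\eps)$ labels, with prescribed label frequencies.

The usual next step is to guess the optimal labels of $1/\eps^2$ sampled points, which costs $\log k$ bits per point. We instead guess a multi-scale \emph{sketch}. Fine details of a label have small variance, so they are needed for only a few of the samples, and $O(1/\eps^2)$ bits suffice in total. We then run a gradient \emph{ascent} that starts at the unknown optimum. The sketch supplies the contribution of the optimum to the gradient. Each step replaces a little of the optimum by an explicit labeling rule, until almost none of the optimum is left.

For the time lower bound we turn a sparse Max-Cut instance with $M$ edges into a dense one. New points carry pseudorandom signs, one per edge, and gain the absolute value of the signed sum over the cut edges. On average this is proportional to the square root of the cut size. A constant gap thus becomes a gap of order $1/\sqrt M$, where copying the vertices would give only $1/M$.

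\paragraph{Related Work.}
Reweighting a metric to make it dense goes back to Fernandez de la Vega and Kenyon \cite{FK}. Fernandez de la Vega et al.\ \cite{FKKV} extended the idea to constraint satisfaction problems with a constant number of global constraints, and our scalings are a variant of theirs. Sublinear algorithms for metrics were initiated by Indyk \cite{Ind}; see \cite{EM}, and \cite{KLRSZ} for metric Max-$k$-Cut. Dense arrangement problems were treated by Arora et al.\ \cite{AFK}. Vainstein et al.\ \cite{VCC} treated dense HC by contracting the optimal tree to constant size, an idea we use in Section \ref{sec:hc}.

Closest to our algorithm is the work on dense Max-Cut. Mathieu and Schudy \cite{MS} obtained time $O(n^2)+2^{O(1/\eps^2)}$ by tracking a fictitious solution that moves from the optimum to the output. Our ascent is a Frank--Wolfe \cite{FW} version of their argument with a penalty on the label frequencies. Yaroslavtsev \cite{Yar} reached $O(n/\eps^2)+2^{O(1/\eps^2)}$ by varying the sample size over time, as we also do. For $k$ labels and no frequency constraints his bound is $O(nk^4/\eps^2)+k^{O(1/\eps^2)}$. Bender and Krauthgamer \cite{BK} recently determined the sample complexity of estimating the Max-Cut value. Our sketch is an instance of the chaining method from probability theory.

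Yaroslavtsev \cite{Yar} also proved an $\Omega(n/\eps^2)$ query bound for Max-Cut, using planted biases as we do, and a $2^{\Omega(1/\sqrt\eps)}$ time bound under ETH. The vertex-copying reduction of Fotakis et al.\ \cite{FLP} gives the exponent $(1/\eps)^{1-o(1)}$. Our reduction uses the classical embedding of $\ell_2$ into $\ell_1$ by random signs, which also appears in hardness proofs for Grothendieck-type problems \cite{BRS}.

\section{The Sketch-and-Ascend Framework}\label{sec:frame}

Write $\ell_{u,v}$ for $|y_u-y_v|$ or $|T_{u,v}|$, according to the objective, and let $W=\sum_{u<v}w_{u,v}$. Throughout, $k=4^L\ge4$ is a parameter that will be $\Theta(1/\eps)$. We assume $n\ge k$, since otherwise all solutions can be tried in time $2^{O(k^2)}$.

\begin{definition}
A \textbf{scaling} of nonnegative weights $w$ is a positive probability vector $\mu$ on $V$ together with a number $\Gamma>0$, such that $w_{u,v}\le\Gamma\mu_u\mu_v$ for all $u,v$. In particular $W\le\Gamma/2$.
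\end{definition}

\begin{lemma}\label{lem:scale}
Let $w$ be a nonzero metric, $c\in V$ and $R=\sum_v w_{c,v}$. Then $\mu_v=\frac1{2n}+\frac{w_{c,v}}{2R}$ and $\Gamma=4nR$ form a scaling. If $c$ is uniformly random then $\E\Gamma=8W$.
\end{lemma}
\begin{proof}
We have $\mu_u\mu_v\ge(w_{c,u}+w_{c,v})/(4nR)\ge w_{u,v}/\Gamma$ and $\E R=2W/n$.
\end{proof}

A \textbf{fractional labeling} $x$ assigns to each point $v$ a probability vector $x_v$ on $[k]$. Its frequency vector is $m(x)=\frac1n\sum_vx_v$. An ordinary labeling $\sigma:V\to[k]$ is the special case in which every $x_v$ is a unit coordinate vector.

\begin{definition}
A \textbf{template} consists of a probability vector $q$ on $[k]$ and sets $I(i,j)=I(j,i)\subseteq[k]$ for $i,j\in[k]$. Its \textbf{kernel} is the matrix $K(i,j)=q(I(i,j))\in[0,1]$.
\end{definition}

\begin{definition}
A kernel $K$ is \textbf{compressible} if for every probability vector $\nu$ on $[k]$ and every $\delta\in(0,1]$ there is a map $\pi:[k]\to[k]$ with at most $4/\delta$ values such that
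\[\sum_j\nu_j\,|K(i,j)-K(\pi i,\pi j)|\le2\delta\qquad\text{for all }i\in[k].\]
\end{definition}

\begin{definition}
A family of templates is \textbf{adequate} for an objective if it can be listed in time $2^{O(k^2)}$ and satisfies the following.
\begin{enumerate}
\item[(T1)] All its kernels are compressible.
\item[(T2)] Given a template and a labeling $\sigma$, one can build in time $O(n)$ a solution with
\[\ell_{u,v}\ge|\{v'\ne u,v:\ \sigma(v')\in I(\sigma(u),\sigma(v))\}|\qquad\text{for all }u\neq v.\]
\item[(T3)] For every solution $\ell^*$ there are a template and a fractional labeling $x^*$ with $m(x^*)=q$ and $(x^*_u)^\top Kx^*_v\ge\ell^*_{u,v}/n-9/k$ for all $u\ne v$.
\end{enumerate}
\end{definition}

Algorithm \ref{alg:main} is the general algorithm. Scores are defined in Section \ref{sec:prelim}, and sketches and \textsc{Ascend} in Section \ref{sec:alg}.

\begin{algorithm}[h]
\caption{General Algorithm}\label{alg:main}
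Compute the scaling of Lemma \ref{lem:scale} for a uniformly random $c$.\;
Draw $u_1,\dots,u_{k^2}$ independently from $\mu$.\;
\ForEach{template in the family and each sketch on $u_1,\dots,u_{k^2}$}{
Run \textsc{Ascend} and estimate the score of the fractional labeling it returns.\;}
Let $z$ have the highest estimated score. Draw $\sigma(v)\sim z_v$ independently for all $v$.\;
Return the solution that (T2) builds from $\sigma$ and the template of $z$.\;
\end{algorithm}

\begin{theorem}\label{thm:frame}
Suppose that the LA or HC objective has an adequate family for every $k$. Then on metrics it has:
\begin{enumerate}
\item[(a)] a randomized algorithm with expected value at least $(1-\eps)OPT$, expected number of queries $O(n/\eps^2)$, and expected running time $O(n/\eps^2)+2^{O(1/\eps^2)}$;
\item[(b)] a deterministic $(1-\eps)$-approximation with running time $2^{O(1/\eps^2)}n^{O(1)}$.
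\end{enumerate}
\end{theorem}

By Markov's inequality, running (a) with $\eps/3$ gives a $(1-\eps)$-approximation with probability at least $2/3$.

\section{Notations and Preliminaries}\label{sec:prelim}

Fix a scaling and a template, and let $a(u,v)=w_{u,v}/(\Gamma\mu_u\mu_v)\in[0,1]$. A \textbf{field} is a map $F:V\to\mathbb R^k$. We write $\|F\|=\E_{v\sim\mu}\|F(v)\|_\infty$ and $\langle F,z\rangle=\E_{v\sim\mu}F(v)^\top z_v$. Thus $|\langle F,z\rangle|\le\|F\|$ for a fractional labeling $z$. Define
\[F_x(v)=\E_{u\sim\mu}\,a(u,v)Kx_u,\qquad B(x,z)=\langle F_x,z\rangle,\qquad \score(x)=B(x,x)-\|m(x)-q\|_1 .\]
The form $B$ is symmetric and bilinear, and lies in $[0,1]$ on fractional labelings. Since $w_{v,v}=0$,
\begin{equation}\label{eq:B}
\sum_{u<v}w_{u,v}\,x_u^\top Kx_v=\tfrac\Gamma2B(x,x).
\end{equation}

We will also need signed weights. For a symmetric matrix $A$ with zero diagonal, let $\val_A(\ell)=\sum_{u<v}A_{u,v}\ell_{u,v}$ and let $OPT(A)$ be its maximum over solutions. For a partition $\mathcal P$, let $\cut_A(\mathcal P)$ be the total weight of the pairs that it separates. We write $\cut_A(S)$ for the partition into $S$ and its complement, and $\|A\|_\square=\max_S|\cut_A(S)|$.

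The following three facts are proved in Appendix \ref{app:prelim}.

\begin{fact}\label{fact:opt}
For both objectives and nonnegative weights, $OPT\ge nW/3$.
\end{fact}

\begin{fact}\label{fact:layers}
For an arrangement, let $\mathcal P_t$ split the first $t$ points from the rest. For a tree, let $\mathcal P_t$ put distinct $u,v$ together exactly when $|T_{u,v}|\le t$. Then $\val_A(\ell)=\sum_{t=0}^{n-1}\cut_A(\mathcal P_t)$. Every partition satisfies $|\cut_A(\mathcal P)|\le2\|A\|_\square$, and hence $|\val_A(\ell)|\le2n\|A\|_\square$.
\end{fact}

\begin{fact}\label{fact:moment}
Let $Z_1,\dots,Z_s\in[-2,2]$ be $10$-wise independent, with mean zero and variance at most $\gamma$. If $s\gamma\ge1$ then $\E(\sum_rZ_r)^{10}=O((s\gamma)^5)$.
\end{fact}

\section{The General Algorithm}\label{sec:alg}

In this section we prove Theorem \ref{thm:frame}. We first define the two subroutines, then bound the approximation ratio, and finally bound the running time.

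\subsection{Defining the Algorithms}

\subsubsection{Defining the Sketches}

A \textbf{sample of $x$} is a pair $(u,j)$ with $u\sim\mu$ and $j\sim x_u$. The \textbf{plain estimate} of $F_x$ from samples $(u_1,j_1),\dots,(u_s,j_s)$ is the field $\tilde F(v)_i=\frac1s\sum_ra(u_r,v)K(i,j_r)$. A sketch stores less information about the labels.

\begin{definition}
A \textbf{sketch} on $u_1,\dots,u_{k^2}$ consists of maps $\pi_1,\dots,\pi_L:[k]\to[k]$, where $\pi_l$ has at most $4^{l+1}$ values, and of labels $p_{l,r}\in\pi_l([k])$ and $p'_{l,r}\in\pi_{l-1}([k])$ for $l\in[L]$ and $r\le k^2/2^l$. Its field is
\[\hat F(v)_i=\sum_{l=1}^L\frac{2^l}{k^2}\sum_{r\le k^2/2^l}a(u_r,v)\bigl(K(\pi_li,p_{l,r})-K(\pi_{l-1}i,p'_{l,r})\bigr).\]
For $l=1$ the labels $p'_{l,r}$ and the subtracted term are omitted.
\end{definition}

Since $\sum_{l\ge1}(4l+2)2^{-l}=10$, the number of sketches is at most
\begin{equation}\label{eq:count}
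k^{kL}\prod_{l=1}^L\bigl(2^{4l+2}\bigr)^{k^2/2^l}\le k^{kL}\,2^{10k^2}=2^{O(k^2)}.
\end{equation}

\subsubsection{Defining \textsc{Ascend}}

Set
\[\eta=k^{-4},\qquad\theta=1-\eta,\qquad N=\lceil k^4\ln k\rceil,\qquad s_t=\lceil k^2\theta^{-(N-t)/2}\rceil .\]
Then $\theta^N\le1/k$ and $k^2\le s_t\le k^{O(1)}$ for $0\le t\le N$. Algorithm \ref{alg:ascend} produces labelings $g_0,\dots,g_{N-1}$. Each is stored as a rule and evaluated at a point only on demand. For $t\ge1$ define the fractional labeling
\[z_t=\sum_{\tau<t}\frac{\eta\theta^{t-1-\tau}}{1-\theta^t}\,g_\tau .\]
To draw a label from $(z_t)_v$, we draw $\tau$ with these weights and evaluate $g_\tau(v)$.

\begin{algorithm}[h]
\caption{\textsc{Ascend}, for a template and a sketch with field $\hat F$}\label{alg:ascend}
Set $\tilde F_0=0$ and $\tilde m_0=q$.\;
\For{$t=0,\dots,N-1$}{
\If{$t\ge1$}{
Let $\tilde F_t$ be the plain estimate from $s_t$ fresh independent samples of $z_t$.\;
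Let $\tilde m_t$ be the empirical distribution of $k^8$ fresh independent labels, each drawn from $(z_t)_u$ for a uniformly random $u$.\;}
Define $\hat H_t(v)=\theta^t\hat F(v)+(1-\theta^t)\bigl(\tilde F_t(v)-\frac{k^2}{n\mu_v}(\tilde m_t-q)\bigr)$.\;
Define $g_t(v)$ to be the smallest $i$ maximizing $\hat H_t(v)_i$.\;}
Return $z_N$.\;
\end{algorithm}

To estimate the score of $z=z_N$, we estimate $B(z,z)$ by averaging $a(u,v)K(i,j)$ over $k^8$ independent pairs of samples $(u,i),(v,j)$ of $z$. We estimate $m(z)$ from $k^8$ labels, as in Algorithm \ref{alg:ascend}.

The distributions of the sampled \emph{points} do not depend on the template or the sketch. We therefore draw all of them in advance, and use the same points in every iteration of Algorithm \ref{alg:main}. Within one iteration, different steps use independent points.

\subsection{Analyzing the Approximation Ratio}

\subsubsection{The Error of the Estimates}

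\begin{lemma}\label{lem:sketch}
Let $K$ be compressible, and let $(u_r,j_r)$, $r=1,2,\dots$, be $10$-wise independent samples of a fractional labeling $x$.
\begin{enumerate}
\item The plain estimate from $s\ge k^2$ samples satisfies $\E\|\tilde F-F_x\|=O(1/\sqrt s)$.
\item There is a sketch on $u_1,\dots,u_{k^2}$, depending on $j_1,\dots,j_{k^2}$, with $\E\|\hat F-F_x\|=O(1/k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be the distribution of $j_r$. For $1\le l<L$, let $\pi_l$ be the map given by compressibility for $\nu$ and $\delta=4^{-l}$. Let $\pi_L$ be the identity. Put $K_0=0$, $K_l(i,j)=K(\pi_li,\pi_lj)$ and $\Delta_l=K_l-K_{l-1}$, so that $K=\sum_{l=1}^L\Delta_l$.

The entries of $\Delta_l$ lie in $[-1,1]$. Its $i$th row is determined by $(\pi_li,\pi_{l-1}i)$, so it has at most $4\cdot16^l$ distinct rows. For every $i$ and $l\ge2$,
\[\sum_j\nu_j\Delta_l(i,j)^2\le\sum_j\nu_j|\Delta_l(i,j)|\le2\cdot4^{-l}+2\cdot4^{-(l-1)}=10\cdot4^{-l}.\]
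The same bound is trivial for $l=1$.

Fix $v$, and let $\mathcal E_{l,s}(i)$ be $\frac1s\sum_{r\le s}a(u_r,v)\Delta_l(i,j_r)$ minus its expectation. If $s\ge4^l$, Fact \ref{fact:moment} gives $\E\,\mathcal E_{l,s}(i)^{10}=O((4^{-l}/s)^5)$. We sum this over the distinct rows and apply Jensen's inequality:
\begin{equation}\label{eq:level}
\E\max_i|\mathcal E_{l,s}(i)|=O\bigl(16^{l/10}\,2^{-l}/\sqrt s\bigr)=O\bigl(2^{-0.6\,l}/\sqrt s\bigr).
\end{equation}

We have $\tilde F(v)_i-F_x(v)_i=\sum_l\mathcal E_{l,s}(i)$. Summing \eqref{eq:level} over $l$ and averaging over $v$ proves the first claim.

For the second claim take $p_{l,r}=\pi_lj_r$ and $p'_{l,r}=\pi_{l-1}j_r$. Then $\hat F(v)_i-F_x(v)_i=\sum_l\mathcal E_{l,k^2/2^l}(i)$. Since $k^2/2^l\ge4^l$, the bound \eqref{eq:level} applies and gives an expected error of $O(\sum_l2^{-0.1\,l}/k)=O(1/k)$.
\end{proof}

\subsubsection{The Loss of the Ascent}

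\begin{lemma}\label{lem:ascend}
Fix a template with a compressible kernel, a sketch with field $\hat F$, and a fractional labeling $x^*$ with $m(x^*)=q$. Then
\[\E\,\score(z_N)\ge B(x^*,x^*)-4\|\hat F-F_{x^*}\|-O(1/k).\]
\end{lemma}
\begin{proof}
Let $x_0=x^*$ and $x_{t+1}=x_t+\eta(g_t-x_t)$, so that $x_t=\theta^tx^*+(1-\theta^t)z_t$. Define
\[\Psi(x)=B(x,x)-k^2\|m(x)-q\|_2^2,\qquad H_t(v)=F_{x_t}(v)-\frac{k^2}{n\mu_v}\bigl(m(x_t)-q\bigr).\]
Expanding the quadratic function $\Psi$ gives
\[\Psi(x_{t+1})-\Psi(x_t)=2\eta\langle H_t,g_t-x_t\rangle+\eta^2\Bigl(B(g_t-x_t,g_t-x_t)-k^2\|m(g_t)-m(x_t)\|_2^2\Bigr).\]
The last bracket is at least $-2-2k^2\ge-4k^2$. By the choice of $g_t$ we have $\langle\hat H_t,g_t-x_t\rangle\ge0$. Therefore
\begin{equation}\label{eq:step}
\Psi(x_{t+1})-\Psi(x_t)\ge-4\eta\|H_t-\hat H_t\|-4k^2\eta^2 .
\end{equation}

Next, $m(x_t)-q=(1-\theta^t)(m(z_t)-q)$ and $\E_{v\sim\mu}\frac1{n\mu_v}=1$. Hence
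\[\|H_t-\hat H_t\|\le\theta^t\|\hat F-F_{x^*}\|+\|\tilde F_t-F_{z_t}\|+k^2\|\tilde m_t-m(z_t)\|_2,\]
where the last two terms are absent for $t=0$. Given $z_t$, their expectations are $O(1/\sqrt{s_t})$, by Lemma \ref{lem:sketch}, and at most $k^2\cdot k^{-4}$, by a variance computation. Furthermore,
\[\sum_t\eta\theta^t\le1,\qquad\sum_t\frac\eta{\sqrt{s_t}}\le\frac1k\cdot\frac{\eta}{1-\theta^{1/4}}\le\frac4k,\qquad N\bigl(\eta k^{-2}+k^2\eta^2\bigr)=O(1/k).\]
Since $\Psi(x^*)=B(x^*,x^*)$, summing \eqref{eq:step} yields
\[\E\Psi(x_N)\ge B(x^*,x^*)-4\|\hat F-F_{x^*}\|-O(1/k).\]

It remains to pass from $x_N$ to $z_N$. As $\theta^N\le1/k$, we have $B(x_N,x_N)\le B(z_N,z_N)+2/k$ and
\[\|m(z_N)-q\|_1\le2\sqrt k\,\|m(x_N)-q\|_2\le\frac1k+k^2\|m(x_N)-q\|_2^2 .\]
Thus $\score(z_N)\ge\Psi(x_N)-3/k$.
\end{proof}

\subsubsection{Putting it all Together}

\begin{proposition}\label{prop:additive}
For any nonnegative weights with a scaling $(\mu,\Gamma)$, lines 2--6 of Algorithm \ref{alg:main} return a solution of expected value at least $OPT-O(n\Gamma/k)$.
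\end{proposition}
\begin{proof}
Apply (T3) to an optimal solution, and let $B^*$ be the resulting value $B(x^*,x^*)$. By \eqref{eq:B}, $\frac{n\Gamma}2B^*\ge OPT-9nW/k$.

For the analysis, draw labels $j_r\sim x^*_{u_r}$ and consider the sketch given by Lemma \ref{lem:sketch}. It is independent of the randomness used by \textsc{Ascend}. By Lemma \ref{lem:ascend}, the iteration with this template and sketch has expected score at least $B^*-O(1/k)$.

By Hoeffding's inequality, the estimate of $B(z,z)$ or of one coordinate of $m(z)$ errs by more than $k^{-2}$ with probability at most $2e^{-2k^4}$. There are $2^{O(k^2)}$ iterations by \eqref{eq:count}. So with probability $1-O(1/k)$ all scores are estimated to within $2/k$. Scores lie in $[-2,1]$, and hence the chosen $z$ satisfies $\E\score(z)\ge B^*-O(1/k)$.

Now fix $z$ and its template. Given $\sigma(u)=i$ and $\sigma(v)=j$, the right-hand side of (T2) has expectation at least
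\[n\cdot m(z)(I(i,j))-2\ \ge\ n\bigl(K(i,j)-\|m(z)-q\|_1\bigr)-2 .\]
By \eqref{eq:B} and $W\le\Gamma/2$, the expected value of the output is at least $\frac{n\Gamma}2(\score(z)-2/n)$. The claim follows since $n\ge k$.
\end{proof}

For a metric, Lemma \ref{lem:scale} and Fact \ref{fact:opt} bound the expected loss by $O(nW/k)=O(OPT/k)$. Taking $k=\Theta(1/\eps)$ gives the approximation ratio in Theorem \ref{thm:frame}(a).

\subsection{Analyzing the Running Time}

Line 1 of Algorithm \ref{alg:main} takes $O(n)$ time. This includes building an alias table, which lets us sample from $\mu$ in constant time.

To compute $\hat F(v)$ we group the terms of each level by label. This takes time $\sum_lO(k^2/2^l+k\,4^l)=O(k^2)$. In the same way, $\tilde F_t(v)$ takes time $O(s_t+k^2)$. The labels of the samples are stored, so no recursion is needed, and evaluating $g_t(v)$ takes time $O(s_t)$.

Each iteration of the loop therefore takes time $k^{O(1)}$, and the whole loop takes time $2^{O(k^2)}$. In line 5 the expected time per point is
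\[\sum_{t<N}\frac{\eta\theta^{N-1-t}}{1-\theta^N}\cdot O(s_t)=O(k^2)\cdot\eta\sum_{j\ge0}\theta^{j/2}=O(k^2).\]
The total expected time is $O(nk^2)+2^{O(k^2)}$.

The loop only uses distances among $k^{O(1)}$ shared points. So the expected number of queries is $O(nk^2)+k^C$ for an absolute constant $C$, and this is $O(nk^2)$ when $n\ge k^C$. For smaller $n$ we use the following lemma, whose proof is in Appendix \ref{app:alg}.

\begin{lemma}\label{lem:small}
Given a scaling of $w$, one can compute, with $O(nk^2)$ queries and in time $(nk)^{O(1)}$, nonnegative weights $w'$ with the same scaling such that $\|w-w'\|_\square\le2\Gamma/k$ with probability at least $1-2^{-n}$.
\end{lemma}

If $n<k^C$, we run lines 2--6 on $w'$, which needs no further queries. By Fact \ref{fact:layers}, this changes the value of every solution by $O(n\Gamma/k)$. The failure event costs at most $2^{-n}n\Gamma\le n\Gamma/k$. This proves Theorem \ref{thm:frame}(a). Part (b) is proved in Appendix \ref{app:alg}.

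\begin{remark}
The triangle inequality was used only in Lemma \ref{lem:scale}. If $w_{u,v}\le\lambda(w_{u,c}+w_{c,v})$ for all $u,v,c$, then $\Gamma=4\lambda nR$ works, and the bounds hold with $\eps/\lambda$ in place of $\eps$. This covers squared Euclidean distances, with $\lambda=2$. For arbitrary weights in $[0,1]$, the uniform scaling gives additive error $\eps n^3$.
\end{remark}

\section{The Linear Arrangement Objective}\label{sec:la}

Here one template suffices. Let $q$ be uniform, and let $I(i,j)$ be the set of labels strictly between $i$ and $j$. Then $K(i,j)=\max\{|i-j|-1,0\}/k$.

\begin{proposition}\label{prop:la}
This template forms an adequate family for the LA objective.
\end{proposition}
\begin{proof}
For (T1), split $[k]$ into consecutive blocks of length $\lceil\delta k\rceil$, the last possibly shorter. There are at most $\lceil1/\delta\rceil$ blocks. Let $\pi$ map each label to the first label of its block. Then $0\le i-\pi i<\delta k$, so $|K(i,j)-K(\pi i,\pi j)|<\delta$.

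For (T2), sort the points by label.

For (T3), given an arrangement $y$, let $p_v$ be independent and uniform in $(\frac{y_v-1}n,\frac{y_v}n]$. Let $x^*_v$ be the distribution of $\lceil kp_v\rceil$. Then $m(x^*)$ is uniform and $K(\lceil kp_u\rceil,\lceil kp_v\rceil)\ge|p_u-p_v|-2/k$. For $u\ne v$ we have $\E|p_u-p_v|=|y_u-y_v|/n$, which gives (T3).
\end{proof}

Combining Proposition \ref{prop:la} with Theorem \ref{thm:frame} gives the following.

\begin{theorem}\label{thm:la}
Metric Max Linear Arrangement has a randomized $(1-\eps)$-approximation with $O(n/\eps^2)$ expected queries and expected running time $O(n/\eps^2)+2^{O(1/\eps^2)}$. It has a deterministic one with running time $2^{O(1/\eps^2)}n^{O(1)}$.
\end{theorem}

\section{The Hierarchical Clustering Objective}\label{sec:hc}

We define the templates and then prove one structural lemma, which yields both (T1) and (T3). Every node counts as an ancestor and a descendant of itself.

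\subsection{Defining the Templates}

A \textbf{skeleton} is a rooted tree on the node set $[k]$ with at most two children per node. We take one template for every skeleton and every probability vector $q$ with entries in $k^{-2}\mathbb Z$. The set $I(i,j)$ consists of the proper descendants of $\lca(i,j)$. There are $2^{O(k\log k)}$ such templates.

\subsection{A Structural Lemma}

Consider a rooted tree with at most two children per node. Let $\varphi$ be a nonnegative function on its nodes, whose value at each node is at least the sum of its values at the children. Let $0<\delta\le\varphi(\mathrm{root})$.

The \textbf{level} of a node $i$ is $\lfloor\varphi(i)/\delta\rfloor$. A node is \textbf{heavy} if its level is positive, and \textbf{light} otherwise. We \textbf{mark} the root and every heavy node whose level is smaller than its parent's. Let $\pi i$ be the lowest marked ancestor of $i$.

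\begin{lemma}\label{lem:tree}
The following hold.
\begin{enumerate}
\item For a marked node $\tau$, the descendants of $\tau$ with the same level form a downward path. Only the last node of this path can have heavy children off the path, and these children are marked.
\item The marked nodes, ordered by ancestry, form a tree with at most two children per node and at most $2\varphi(\mathrm{root})/\delta$ nodes.
\item If $\lca(i,j)$ is heavy, then $\lca(\pi i,\pi j)$ is an ancestor of it with the same level.
\end{enumerate}
\end{lemma}
\begin{proof}
If a node and one of its children have the same level, then the other child has $\varphi<\delta$ and is light. This proves the first claim, and the bound on the number of children in the second.

In the tree of marked nodes, the children of a node of level $c$ have levels smaller than $c$ that sum to at most $c$. By induction, its subtree has at most $2c-1$ nodes. This proves the second claim.

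For the third, let $\lambda=\lca(i,j)$. The node $\pi\lambda$ has the level of $\lambda$, and it is a marked ancestor of both $i$ and $j$. So it is an ancestor of $\pi i$ and $\pi j$. Hence $\lca(\pi i,\pi j)$ lies on the path from $\lambda$ up to $\pi\lambda$.
\end{proof}

\subsection{Putting it all Together}

\begin{proposition}\label{prop:hc}
These templates form an adequate family for the HC objective.
\end{proposition}
\begin{proof}
\emph{(T1).} Let $h(i)$ be the $q$-mass of the proper descendants of $i$, so that $K(i,j)=h(\lca(i,j))$. Apply Lemma \ref{lem:tree} to the skeleton with $\varphi(i)=h(i)+\nu(\text{descendants of }i)$. Since $1\le\varphi(\mathrm{root})\le2$, the map $\pi$ has at most $4/\delta$ values.

Fix $i$. Both summands of $\varphi$ are nondecreasing towards the root. So if $\lca(i,j)$ is heavy, the third claim of the lemma gives $0\le K(\pi i,\pi j)-K(i,j)<\delta$. If $\lca(i,j)$ is light, then $j$ descends from the highest light ancestor of $i$. These $j$ have total $\nu$-mass less than $\delta$. The average error is therefore at most $2\delta$.

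\emph{(T2).} Process the skeleton from the leaves up. At node $i$, take the nonempty trees built for its children, and join them under a new root if there are two. Then add the points labeled $i$ one at a time, each as a sibling of the current root. If $\lca(\sigma(u),\sigma(v))=i$, then the subtree $T_{u,v}$ contains every point whose label is a proper descendant of $i$.

\emph{(T3).} Let $T^*$ be the given tree. Apply Lemma \ref{lem:tree} to it with $\delta=2/k$, where $\varphi(i)$ is the number of leaves below $i$ divided by $n$. The leaves are light because $n\ge k$. There are at most $k$ marked nodes, and we use them as the skeleton, padded by a path of unused labels below one of its leaves. Give each point $u$ the label $\sigma^*(u)=\pi u$, and let $m^*=m(\sigma^*)$.

Let $\tau$ be marked, and let $\beta$ be the last node of its path. A point labeled $\tau$ is either below $\tau$ but not below $\beta$, or below a light child of $\beta$. Hence $m^*_\tau<3\delta=6/k$. The lowest common ancestor of $\sigma^*(u)$ and $\sigma^*(v)$ in the skeleton is an ancestor of both $u$ and $v$ in $T^*$. Therefore
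\[|T^*_{u,v}|/n\le m^*\bigl(I(\sigma^*(u),\sigma^*(v))\bigr)+6/k .\]

Round the entries of $(1-\frac1k)m^*$ up to multiples of $k^{-2}$. The sum stays at most $1$, and we add the remainder to one entry to obtain $q$. Writing $e_i$ for the $i$th coordinate vector, put
\[x^*_v=(1-\tfrac1k)\,e_{\sigma^*(v)}+\bigl(q-(1-\tfrac1k)m^*\bigr).\]
This is a fractional labeling with $m(x^*)=q$, and
\[(x^*_u)^\top Kx^*_v\ge(1-\tfrac1k)^3\,m^*\bigl(I(\sigma^*(u),\sigma^*(v))\bigr)\ge|T^*_{u,v}|/n-9/k.\qedhere\]
\end{proof}

Combining Proposition \ref{prop:hc} with Theorem \ref{thm:frame} gives the following.

\begin{theorem}\label{thm:hc}
Metric Max Hierarchical Clustering has a randomized $(1-\eps)$-approximation with $O(n/\eps^2)$ expected queries and expected running time $O(n/\eps^2)+2^{O(1/\eps^2)}$. It has a deterministic one with running time $2^{O(1/\eps^2)}n^{O(1)}$.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

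We treat the two objectives together. We first relate them to signed cut problems, then bound the number of queries, and finally bound the running time.

\subsection{Structural Lemmas}

\begin{lemma}\label{lem:metric}
Let $A$ have entries in $[-D,D]$, and set $w_{u,v}=\frac32+\frac{A_{u,v}}{2D}$ for $u\ne v$. Then $w$ is a metric, and every $(1-\eps)$-approximate solution for $w$ satisfies $\val_A\ge OPT(A)-2D\eps n^3$.
\end{lemma}
\begin{proof}
All distances lie in $[1,2]$, so $w$ is a metric and $OPT(w)\le n^3$. The sum $\sum_{u<v}\ell_{u,v}$ is the same for all solutions: it is $(n^3-n)/6$ for arrangements and $(n^3-n)/3$ for binary trees \cite{Das}. Thus $\val_w$ equals $\val_A/(2D)$ plus a constant.
\end{proof}

\begin{lemma}\label{lem:fill}
If $A$ vanishes outside $U\times U$ for some $U\subseteq V$, then
\[n\max_S\cut_A(S)-3|U|\,\|A\|_\square\ \le\ OPT(A)\ \le\ n\max_{\mathcal P}\cut_A(\mathcal P).\]
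\end{lemma}
\begin{proof}
The upper bound follows from Fact \ref{fact:layers}. For the lower bound, fix $S\subseteq U$. For LA, place $S$ first, then $V\setminus U$, and then $U\setminus S$. For HC, take a tree whose root splits $S$ from $V\setminus S$ and in which $U\setminus S$ forms a subtree. If $S$ is empty, only the second condition is imposed.

In both cases at least $n-|U|$ of the partitions $\mathcal P_t$ induce $\{S,U\setminus S\}$ on $U$. Each of the others contributes at least $-2\|A\|_\square\ge\cut_A(S)-3\|A\|_\square$.
\end{proof}

\subsection{Bounding the Number of Queries}

\begin{theorem}\label{thm:query}
There are constants $\eps_0>0$ and $n_0$ such that the following holds for both objectives, all $\eps\le\eps_0$ and all $n\ge n_0$. An algorithm that returns a $(1-\eps)$-approximation with probability at least $2/3$ on every $n$-point metric makes $\Omega(\min\{n^2,n/\eps^2\})$ expected queries on some such metric.
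\end{theorem}
\begin{proof}
Let $X,Y\subseteq V$ be disjoint sets of size $h=\lfloor n/100\rfloor$. Let $\beta=C\max\{\eps,n^{-1/2}\}$ for a large constant $C$, and choose $\eps_0,n_0$ so that $\beta\le1/2$. Draw independent uniform signs $t_y$ for $y\in Y$. Given these, let the entries $A_{x,y}\in\{\pm1\}$, for $x\in X$ and $y\in Y$, be independent with means $\bar A_{x,y}=\beta t_y$. Both matrices are symmetric and zero elsewhere. Run the algorithm on the metric of Lemma \ref{lem:metric} with $D=1$. Let $\ell$ be its output and $Q$ its expected number of queries.

\emph{A good output has large value under $\bar A$.} By Hoeffding's inequality and a union bound over $4^h$ cuts, $\|A-\bar A\|_\square\le2h^{3/2}$ with probability at least $1-2(4/e^2)^h$. Also, with probability $1-o(1)$ the set $S=\{y:t_y=1\}$ has size at least $0.4h$. Then $\cut_{\bar A}(S)\ge0.4\beta h^2$, while $\|\bar A\|_\square\le\beta h^2$, so Lemma \ref{lem:fill} gives $OPT(\bar A)\ge\beta nh^2/3$. By Fact \ref{fact:layers} and Lemma \ref{lem:metric}, with probability at least $1/2$,
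\begin{equation}\label{eq:signal}
\val_{\bar A}(\ell)\ge\beta nh^2/3-8nh^{3/2}-2\eps n^3\ge\beta nh^2/4 .
\end{equation}

\emph{This requires many queries.} We may assume that no query is repeated. Given the algorithm's coins and the answers so far, the signs $t_y$ are independent. Let $\bar t_y$ be their conditional means. A query to $(x,y)$ with answer $b\in\{\pm1\}$ changes only $\bar t_y$. By Bayes' rule, the change is $\beta b(1-\bar t_y^{\,2})/(1+\beta b\bar t_y)$, which is at most $2\beta$ in absolute value. Each $\bar t_y$ is a martingale starting at $0$. So at termination $\E\sum_y\bar t_y^{\,2}\le4\beta^2Q$, and hence $\E\sum_y|\bar t_y|\le2\beta\sqrt{hQ}$.

We have $\val_{\bar A}(\ell)=\beta\sum_yt_yc_y$, where $c_y=\sum_{x\in X}\ell_{x,y}\in[0,nh]$ is determined by the coins and the answers. Bounding the conditional mean and the conditional standard deviation separately gives
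\[\E|\val_{\bar A}(\ell)|\le\beta nh\bigl(2\beta\sqrt{hQ}+\sqrt h\bigr).\]
By \eqref{eq:signal}, the left-hand side is at least $\beta nh^2/8$. Therefore $Q=\Omega(h/\beta^2)$.
\end{proof}

\subsection{Bounding the Running Time}

We start from the following consequence of Dinur's quasi-linear PCP theorem \cite{Din} and the linear-size reductions of Papadimitriou and Yannakakis \cite{PY}; see also \cite[Section 6]{FLP}.

\begin{theorem}[\cite{Din,PY}]\label{thm:pcp}
There are constants $D\ge1$ and $\xi\in(0,1)$ and a polynomial-time algorithm with the following property. It maps a 3-CNF formula with $m$ clauses to an integer $\kappa$ and a graph of maximum degree at most $D$ with $M\le m\log^{O(1)}m$ edges. The maximum cut of the graph is at least $\kappa$ if the formula is satisfiable, and at most $\kappa-\xi M$ otherwise.
\end{theorem}

We also need a lemma on sums of signs, proved in Appendix \ref{app:lower}.

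\begin{lemma}\label{lem:signs}
For every $\zeta>0$ there is an $r$ with the following property. If $M\ge r$, the vector $y\in\{\pm1\}^M$ has $r$-wise independent uniform coordinates, and $c\in\{0,\pm1\}^M$ has $h$ nonzero entries, then $\bigl|\E|c^\top y|-\sqrt{2h/\pi}\bigr|\le\zeta\sqrt M$.
\end{lemma}

\subsubsection{Defining the Reduction}

Let $(X,E)$ and $\kappa$ come from Theorem \ref{thm:pcp}. We may assume that there are no isolated vertices, that $\xi M\le\kappa\le M$, and that $M$ is large. In particular $2M/D\le|X|\le2M$. Put
\[\zeta=\xi/36,\qquad\omega=\lceil5D\sqrt M/\zeta\rceil .\]
Take $r$ from Lemma \ref{lem:signs}. Let $Y$ be a list of $M^{O(1)}$ vectors in $\{\pm1\}^E$ whose uniform distribution has $r$-wise independent uniform coordinates. Such a list can be built in polynomial time \cite{ABI}.

Orient the edges arbitrarily and define
\[b(x,y)=\sum_{e\text{ enters }x}y_e-\sum_{e\text{ leaves }x}y_e,\qquad b(S,y)=\sum_{x\in S}b(x,y),\qquad f(S)=\E_{y\in Y}|b(S,y)| .\]
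Edges inside $S$ cancel, so $b(S,y)$ is a signed sum over the set $\partial S$ of edges cut by $S$. Hence $b(X,y)=0$ and
\begin{equation}\label{eq:f}
\Bigl|f(S)-\sqrt{2|\partial S|/\pi}\Bigr|\le\zeta\sqrt M\qquad\text{for all }S\subseteq X.
\end{equation}

Let $J=|X||Y|$. The set $U$ contains $|Y|$ copies of each $x\in X$, $|X|$ copies of each $y\in Y$, and $J$ copies of each of two \textbf{anchors} $p$ and $p'$. Thus $|U|=4J$. The weights between copies are
\[A_{x,y}=b(x,y),\qquad A_{x,p}=A_{x,p'}=-\frac\omega{|X|},\qquad A_{p,p'}=\frac{2\omega}{|X|},\]
and all other weights are zero. For large $M$ all weights lie in $[-D,D]$. Let $\lambda=J^2/|X|$.

\subsubsection{Analyzing the Gap}

\begin{proposition}\label{prop:gap}
We have $\|A\|_\square=O(\lambda\sqrt M)$. Furthermore:
\begin{enumerate}
\item If the formula is satisfiable, then $\max_S\cut_A(S)\ge\lambda\bigl(\omega+\sqrt{2\kappa/\pi}-\zeta\sqrt M\bigr)$.
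\item Otherwise, $\max_{\mathcal P}\cut_A(\mathcal P)\le\lambda\bigl(\omega+\sqrt{2(\kappa-\xi M)/\pi}+5\zeta\sqrt M\bigr)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Copies of one element have identical rows and zero weights among themselves. Moving them all to the part of the copy with the largest contribution does not decrease the cut, and the analogous statement holds for minimizing. So we only need to consider partitions that keep copies together.

For such a partition, let $X_y$ be the set of vertices of $X$ in the part of $y$. Since $b(X,y)=0$, the pairs $(x,y)$ contribute $-\lambda\,\E_y\,b(X_y,y)$ to the cut. If the anchors share a part, the pairs involving anchors contribute a value in $[-2\lambda\omega,0]$. Otherwise they contribute $\lambda\omega(1-\rho)$, where $\rho$ is the fraction of $X$ lying in neither anchor's part.

For a partition into two parts that splits $X$ into $S$ and $X\setminus S$, we have $|b(X_y,y)|=|b(S,y)|$. Together with \eqref{eq:f}, this bounds $\|A\|_\square$. For the first claim, take a maximum cut $S$ of the graph, put the anchors on opposite sides, and put each $y$ on its better side. The value is $\lambda(\omega+f(S))$, and \eqref{eq:f} applies.

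For the second claim we need one more estimate. Let $\mathcal C$ be a collection of parts, and let $S_0$ be the set of vertices of $X$ in these parts. Give each $C\in\mathcal C$ an independent uniform sign $s_C$, which splits $S_0$ into $S^+$ and $S^-$. For $y\in C$ we have $b(X_y,y)=\E_s[s_C(b(S^+,y)-b(S^-,y))]$. Hence
\begin{equation}\label{eq:parts}
\E_y\Bigl[|b(X_y,y)|\cdot\mathbf 1\{y\text{ lies in a part of }\mathcal C\}\Bigr]\le2\max_{S\subseteq S_0}f(S).
\end{equation}

If the anchors share a part, apply \eqref{eq:parts} to the collection of all parts. The cut is then at most $2\lambda(1+\zeta)\sqrt M\le\lambda\omega$.

Otherwise, let $S_1$ and $S_2$ be the vertices of $X$ in the parts of the two anchors. Let $S_0$ be the remaining vertices, so $|S_0|=\rho|X|$. If $y$ is in an anchor's part then $|b(X_y,y)|\le|b(S_1,y)|+|b(S_0,y)|$, because $b(S_2,y)=-b(S_1,y)-b(S_0,y)$. Applying \eqref{eq:parts} to the other parts gives
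\[\cut_A(\mathcal P)/\lambda\le\omega(1-\rho)+f(S_1)+3\max_{S\subseteq S_0}f(S).\]
We have $|\partial S_1|\le\kappa-\xi M$, and $|\partial S|\le2D\rho M$ for $S\subseteq S_0$. By \eqref{eq:f}, the right-hand side is at most
\[\omega+\sqrt{2(\kappa-\xi M)/\pi}+\sqrt M\Bigl(4\zeta+3\sqrt{2D\rho}-5D\rho/\zeta\Bigr).\]
Finally, $3\sqrt{2D\rho}-5D\rho/\zeta\le0.9\,\zeta$ for every $\rho\ge0$.
\end{proof}

\subsubsection{Putting it all Together}

\begin{theorem}\label{thm:time}
Let $\delta\in(0,1)$. Suppose that metric LA or metric HC can be $(1-\eps)$-approximated, for every $\eps$, in time $2^{O((1/\eps)^{2-\delta})}n^{O(1)}$. Then 3-SAT on $m$ clauses can be solved in time $2^{m^{1-\delta/2+o(1)}}$. The 3-SAT algorithm is deterministic if the approximation algorithm is, and has bounded error otherwise.
\end{theorem}
\begin{proof}
Since $\sqrt\kappa-\sqrt{\kappa-\xi M}\ge\xi\sqrt M/2$, the two bounds in Proposition \ref{prop:gap} differ by at least
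\[\lambda(\xi/3-6\zeta)\sqrt M=\lambda\xi\sqrt M/6 .\]
Add points with zero weights until $n=C|U|$, where the constant $C$ is large enough that $3\|A\|_\square/C\le\lambda\xi\sqrt M/12$. By Lemma \ref{lem:fill}, $OPT(A)$ lies above one explicit threshold in the satisfiable case and below another in the unsatisfiable case. The thresholds differ by at least
\[n\lambda\xi\sqrt M/12=\Omega\bigl(n^3/\sqrt M\bigr),\]
where we used $\lambda\ge J^2/(2M)$ and $n=4CJ$.

Run the assumed algorithm on the metric of Lemma \ref{lem:metric}, with $\eps$ a small constant multiple of $1/\sqrt M$. The value of its output under $A$ distinguishes the two cases. As $n=M^{O(1)}$, the running time is $2^{O(M^{1-\delta/2})}=2^{m^{1-\delta/2+o(1)}}$.
\end{proof}

\begin{remark}
The same instances prove Theorem \ref{thm:time} for Max-Cut on metrics with distances in $[1,2]$, and hence for dense weighted Max-Cut. If $n\ge2|U|$, every cut of $U$ extends to a bisection of $V$. The maximum cut of $w$ is then $\frac32\lfloor n^2/4\rfloor+\frac1{2D}\max_S\cut_A(S)$, and Proposition \ref{prop:gap} gives a gap of $\Omega(n^2/\sqrt M)$. So under SH the power $2$ of $1/\eps$ in the exponents of \cite{MS,Yar} cannot be lowered either.
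\end{remark}

\appendix

\section{Deferred Proofs of Section \ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Fact \ref{fact:opt}]
A uniformly random arrangement has $\E|y_u-y_v|=(n+1)/3$ for $u\neq v$. The tree that splits off the points one at a time in this order has $|T_{u,v}|\ge|y_u-y_v|$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact:layers}]
In both cases, exactly $\ell_{u,v}$ of the partitions $\mathcal P_0,\dots,\mathcal P_{n-1}$ separate $u$ from $v$. Given any partition $\mathcal P$, let $S$ contain each part independently with probability $1/2$. Then $\cut_A(\mathcal P)=2\,\E\cut_A(S)$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact:moment}]
Expand the tenth power. A monomial in which some index occurs exactly once has mean zero. Every other monomial has $h\le5$ distinct indices, and its mean is at most $2^{10}\gamma^h$ in absolute value. For each $h$ there are $O(s^h)$ such monomials, and $(s\gamma)^h\le(s\gamma)^5$.
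\end{proof}

\section{Deferred Proofs of Section \ref{sec:alg}}\label{app:alg}

\begin{proof}[Proof of Lemma \ref{lem:small}]
For an $n\times n$ matrix $A$, let $\|A\|_\pm$ be the maximum of $\alpha^\top A\beta$ over $\alpha,\beta\in\{\pm1\}^n$. Let $\|A\|_{\rm vec}$ be the maximum of $\sum_{u,v}A_{u,v}\langle\alpha_u,\beta_v\rangle$ over Euclidean unit vectors $\alpha_u,\beta_v$. Grothendieck's inequality gives $\|A\|_\pm\le\|A\|_{\rm vec}\le2\|A\|_\pm$, and $\|A\|_{\rm vec}$ is the value of a semidefinite program; see \cite{AN}.

Draw $s=6nk^2$ independent pairs $(u_r,v_r)\sim\mu\times\mu$, and let
\[\tilde w=\frac\Gamma s\sum_ra(u_r,v_r)\,e_{u_r}e_{v_r}^\top .\]
Then $\E\tilde w=w$. For fixed sign vectors, $\alpha^\top\tilde w\beta$ is an average of $s$ independent variables in $[-\Gamma,\Gamma]$. By Hoeffding's inequality and a union bound, $\|\tilde w-w\|_\pm\le\Gamma/k$ except with probability $4^ne^{-3n}\le2^{-n}$.

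Now minimize $\|w'-\tilde w\|_{\rm vec}$ over symmetric $w'$ with zero diagonal and $0\le w'_{u,v}\le\Gamma\mu_u\mu_v$. This convex program can be solved to additive error $\Gamma/k$ in polynomial time by the ellipsoid method. Since $w$ is feasible, in the good event we get $\|w'-\tilde w\|_\pm\le3\Gamma/k$, and so $\|w'-w\|_\pm\le4\Gamma/k$.

Finally, if $A$ is symmetric with zero diagonal and $\alpha$ is the sign vector of $S$, then $\cut_A(S)=(\mathbf 1^\top A\mathbf 1-\alpha^\top A\alpha)/4$. Hence $\|A\|_\square\le\|A\|_\pm/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frame}(b)]
In Lemma \ref{lem:scale}, choose $c$ to minimize $R$, so that $\Gamma\le8W$. Let $P$ be the least power of two that is at least $2\max\{n,k^2\}$. Round each $\mu_v/2$ up to a multiple of $1/P$, and add the missing mass to one point. The resulting vector $\mu'$ satisfies $\mu'\ge\mu/2$, so $(\mu',4\Gamma)$ is a scaling. We use this scaling from now on.

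Fix a map from the field $\mathbb F_P$ to $V$ that sends the uniform distribution to $\mu'$. Evaluating a random polynomial of degree at most $9$ at $k^2$ distinct field elements then gives $10$-wise independent points $u_1,\dots,u_{k^2}$ with distribution $\mu'$. Take the template and the labeling $x^*$ that (T3) gives for an optimal solution. By Lemma \ref{lem:sketch}, one of these $P^{10}$ sequences has a sketch with $\|\hat F-F_{x^*}\|=O(1/k)$. We try all sequences, templates and sketches.

In \textsc{Ascend} we compute $F_{z_t}$ and $m(z_t)$ exactly, and we also compute the scores exactly. Each iteration takes time $(nk)^{O(1)}$, and the proof of Lemma \ref{lem:ascend} applies with no sampling error. So the best $z$ has score at least $B(x^*,x^*)-O(1/k)$.

The proof of Proposition \ref{prop:additive} bounds the expected $w$-weighted sum of the right-hand sides of (T2). This is a sum of $O(n^3)$ terms, each depending on three labels. The method of conditional expectations therefore finds, in polynomial time, a labeling that attains the bound. The loss is $O(nW/k)=O(OPT/k)$, and the total time is $2^{O(k^2)}n^{O(1)}$.
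\end{proof}

\section{Deferred Proofs of Section \ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
Suppose not, and take a counterexample for each $r\ge2$. Both $\E|c^\top y|$ and $\sqrt{2h/\pi}$ lie in $[0,\sqrt h]$. So each counterexample has $h>\zeta^2M\ge\zeta^2r$, and $h\to\infty$ as $r\to\infty$.

The first $r$ moments of $c^\top y/\sqrt h$ are the same as for fully independent signs. Hence every fixed moment converges to the corresponding moment of a standard Gaussian, and by the method of moments $c^\top y/\sqrt h$ converges to that Gaussian in distribution. The second moments equal $1$, so the sequence is uniformly integrable and $\E|c^\top y|/\sqrt h\to\sqrt{2/\pi}$. Since $h\le M$, this is a contradiction.
\end{proof}

\end{document}
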